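\documentclass[aps,pra,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}\newcommand{\cE}{\mathcal E}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cV}{\mathcal V}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}\newcommand{\bg}{\bar\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Nonlinear Line Shape, Linewidth and Response of Noisy Atomic and Molecular BECs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the fluctuation spectrum and response function of Feshbach-coupled atomic and molecular Bose-Einstein condensates, with white noise in the coupling and the detuning, from the full quantum two-mode dynamics. No linearization or moment closure is used, and our bounds are uniform in the particle number $N$. For strong dephasing or large detuning, the large-$N$ imbalance spectrum has a closed form in terms of a polygamma function. The line is not Lorentzian, and the long-time decay rate is one eighth of the linearized value. In the absence of a collisional nonlinearity, one formula gives the zero-frequency linewidth, within constant factors, for every coupling, detuning and noise strength. At resonance, coupling noise alone makes this width vanish. For arbitrary interactions and dominant detuning noise, we determine the relaxation rate of the whole system within constant factors, and for strong dephasing we find the shift of the resonance.
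\end{abstract}
\maketitle

\section{Introduction}
A Feshbach resonance converts pairs of condensed atoms coherently into molecules \cite{chin,donley}. The resulting atomic and molecular Bose-Einstein condensates (BECs) behave as a Josephson junction whose tunneling term is nonlinear \cite{vardi}. Fluctuations of the magnetic field and collisions with thermal atoms add noise to the detuning and to the coupling.

Because of the nonlinearity, the equations for the Bloch vector do not close. Khripkov and Vardi analyzed the Zeno suppression of dissociation near the undepleted molecular state \cite{khripkov}. Shen, Xiu and Yi showed that dephasing leads to the maximally mixed state, which mean-field theory misses, and followed the dynamics numerically and with a second-order moment closure \cite{shen}. Relaxation under both kinds of noise has been studied with such a closure \cite{md1} and with the mean-field Jacobian \cite{m2}.

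The closest work is that of Mukherjee and Dasgupta \cite{source}. They obtained fluctuation spectra, a mobility, an effective temperature and linewidths by linearizing about the mean-field point $(0,0,-1/3)$. Their spectra diverge at the eigenfrequencies of the undamped drift matrix. Moreover, the stationary imbalance has a variance of about $1/3$ however large $N$ is, so no small parameter controls the linearization.

In this article, we treat the same model without that approximation. We obtain the line shape and the mobility in closed form, with controlled errors (Results 1 and 2). We then bound the linewidth and the relaxation rate from both sides, including regimes with no small parameter (Results 3--5).

Several of our tools are established ones. These are the reduction of dephased dynamics to rate equations \cite{haken}, test-function bounds for birth-death chains \cite{chen}, variational resolvent bounds \cite{variational}, and the hypocoercivity method \cite{dms}, which has been carried over to Lindblad equations \cite{qhypo}. What we add is the solution of this model and estimates that hold uniformly in $N$.

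The article is arranged as follows. Sec.~\ref{model} sets up the model. Sec.~\ref{spectrum} gives the fluctuation spectrum, and Sec.~\ref{response} the response function. Sec.~\ref{width} follows the linewidth across the Feshbach resonance. We summarize in Sec.~\ref{summary}. The proofs are in the Appendices.

\section{Model Hamiltonian and Exact Dynamical Equation}\label{model}
Sec.~\ref{twomode} fixes the notation, and Sec.~\ref{noise} carries out the noise average.

\subsection{Two-mode model}\label{twomode}
We set $\hbar=1$ and take an even particle number $N=\hat a^\dagger\hat a+2\hat b^\dagger\hat b=2M\ge4$. The Hamiltonian is $H=V+gK$, where $g>0$ is the scaled coupling called $\tilde g$ in Ref.~\cite{source}, and
\begin{align}
V&=\frac{U_1}{2N}\hat a^{\dagger2}\hat a^2+\frac{U_2}{2N}\hat b^{\dagger2}\hat b^2+\frac{U_3}{N}\hat a^\dagger\hat a\,\hat b^\dagger\hat b+\epsilon_b\hat b^\dagger\hat b,\\
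K&=K_++K_-,\qquad K_+=K_-^\dagger=\hat a^{\dagger2}\hat b/\sqrt N .
\end{align}
Let $|j\rangle$, $0\le j\le M$, be the state with $j$ atom pairs, and let $\hat j=\hat a^\dagger\hat a/2$. Then
\begin{equation}
K_+|j-1\rangle=\sqrt{w_j}\,|j\rangle,\qquad w_j=\frac{j(2j-1)(M+1-j)}{M}.
\end{equation}
The level spacings of $V$ are $\Delta_j=V_j-V_{j-1}=\Delta+\Lambda(2j-M-1)/2M$, with
\begin{equation}
\Delta=U_1\Big(1-\frac1N\Big)-\frac{U_2}{4}\Big(1-\frac2N\Big)-\epsilon_b,\qquad
\Lambda=2U_1+\frac{U_2}{2}-2U_3 .
\end{equation}
Thus $\Delta$ is the effective detuning and $\Lambda$ is the collisional nonlinearity. The conversion term remains nonlinear when $\Lambda=0$. The Bloch components are $L_x=\sqrt2K/N$, $L_y=\sqrt2\,i(K_+-K_-)/N$, and the imbalance $z\equiv L_z=1-2u$, where $u=\hat j/M$.

\subsection{Noise average and correlation functions}\label{noise}
We replace $g\to g+\eta_x$ and $\epsilon_b\to\epsilon_b+\eta_z$, with independent Gaussian white noises of covariance $\gamma_i\delta(t-t')$, in the Stratonovich sense. This normalization reproduces the damping rates in the linearized equations of Ref.~\cite{source}. Averaged observables obey exactly $\dot F=\cL F$, with \cite{gorini}
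\begin{equation}\label{L}
\cL F=i[H,F]-\frac{\gamma_z}{2}[\hat j,[\hat j,F]]-\frac{\gamma_x}{2}[K,[K,F]].
\end{equation}
The maximally mixed state is stationary \cite{shen}, so we use the scalar product $\ip FG=\mathrm{tr}(F^\dagger G)/(M+1)$ and its norm. The stationary correlations and spectra are
\begin{equation}
C_{ii}(t)=\ip{L_i}{e^{t\cL}L_i},\quad
\hat C_{ii}(p)=\ip{L_i}{(p-\cL)^{-1}L_i},\quad
S_{ii}(\omega)=2\,\mathrm{Re}\,\hat C_{ii}(-i\omega).
\end{equation}
The frequency $\omega$ is independent of the detuning. The imbalance has zero mean and variance $\sigma^2=(M+2)/3M$.

We abbreviate $\bg=\gamma_z/2$. The notation $A\lesssim B$ means $A\le cB$ with a numerical constant $c$ \emph{independent of $N$, $\omega$ and all model parameters}. We write $A\asymp B$ if also $B\lesssim A$.

\section{Fluctuation Spectrum of the Imbalance}\label{spectrum}
Sec.~\ref{shape} introduces the line-shape function, and Sec.~\ref{freq} relates it to the spectrum of Eq.~(\ref{L}).

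\subsection{Population diffusion and the line-shape function}\label{shape}
On diagonal operators $f=\sum_jf_j|j\rangle\langle j|$, define
\begin{equation}\label{G}
(\cG f)_j=w_j(f_j-f_{j-1})-w_{j+1}(f_{j+1}-f_j),\qquad
\Phi_N(s)=\ip z{(s+\cG)^{-1}z}=\int\frac{d\varrho_N(\lambda)}{s+\lambda}.
\end{equation}
Every nonzero eigenvalue of $\cG$ exceeds $1/2$ (Appendix~\ref{algebra}). As $N\to\infty$, the spectral measure $\varrho_N$ converges to
\begin{equation}\label{rho}
d\varrho=2\pi^2\nu\Big(\nu^2+\frac14\Big)^2\frac{\sinh\pi\nu}{\cosh^3\pi\nu}\,d\nu,\qquad \lambda=\frac12+2\nu^2,\quad\nu>0 .
\end{equation}
For $s\notin(-\infty,-\frac12]$, the function $\Phi_N$ therefore converges to
\begin{equation}\label{Phi}
\boxed{\;\Phi(s)=\frac{1-s}{4}-\frac{s^2}{8}\,\psi''\!\Big(\frac{1+\sqrt{1+2s}}{2}\Big)\;}
\end{equation}
where $\psi$ is the digamma function. Both formulas are derived in Appendix~\ref{closed}. The same weight (\ref{rho}) occurs in a different problem, Gogolin's density profile for one-dimensional Anderson localization \cite{gogolin}.

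\subsection{Frequency spectrum}\label{freq}
The model parameters enter through a frequency-dependent conversion rate,
\begin{equation}\label{kappa}
\kappa(p)=\gamma_x+\frac{2g^2(p+\bg)}{(p+\bg)^2+\Delta^2},\qquad
\hat C_0(p)=\frac1{\kappa(p)}\,\Phi_N\Big(\frac p{\kappa(p)}\Big).
\end{equation}

\textbf{Result 1 (strong dephasing).} \emph{Let $\varepsilon_1=g^2/\gamma_z^2+(\gamma_x+|\Lambda|)/\gamma_z\le1/8$. For every $N$, every $\Delta$ and every real $\omega$,}
\begin{equation}\label{R1}
|\hat C_{zz}(-i\omega)-\hat C_0(-i\omega)|\lesssim\varepsilon_1\,\mathrm{Re}\,\hat C_0(-i\omega).
\end{equation}

Thus $2\,\mathrm{Re}\,\hat C_0$ gives $S_{zz}$ with a relative error $O(\varepsilon_1)$ at the central peak, at the side peaks and in the wings. The proof is in Appendix~\ref{proof1}.

Far from resonance, the same central line appears for any mixture of the two noises, however weak.

\textbf{Result 2 (large detuning or dephasing).} \emph{Let $\kappa_0=\kappa(0)>0$, $\zeta=(\bg^2+\Delta^2)^{1/2}$ and $\varepsilon_2=(g+\gamma_x+|\Lambda|)/\zeta$. Along any sequence with $N\to\infty$ and $\varepsilon_2\to0$,}
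\begin{equation}\label{R2}
\kappa_0\hat C_{zz}(\kappa_0s)\to\Phi(s)\quad(\mathrm{Re}\,s>0),\qquad
C_{zz}(t/\kappa_0)\to\int e^{-\lambda t}d\varrho\quad(t\ge0).
\end{equation}
\emph{The rescaled spectrum $\kappa_0S_{zz}(\kappa_0\omega)$ converges weakly to $2\,\mathrm{Re}\,\Phi(-i\omega)$.}

This includes pure coupling noise. The proof is in Appendix~\ref{proof2}.

\subsubsection{Comparison with the Linearized Line}
In these regimes, the linearized equations of Ref.~\cite{source}, with their damping retained, give a single exponential of rate $4\kappa_0$. Equation~(\ref{rho}) gives instead an initial rate $2\kappa_0$ and an integrated correlation time $3/(4\kappa_0)$. Expanding it at small $\nu$ gives the tail of the limiting correlation function,
\begin{equation}
C_{zz}(t)\simeq\frac{\pi^{7/2}}{32}\,\frac{e^{-\kappa_0t/2}}{(2\kappa_0t)^{3/2}}\qquad(\kappa_0t\gg1).
\end{equation}
Linearization therefore underestimates the correlation time by a factor of three, and it overestimates the final decay rate by a factor of eight.

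The continuum of rates comes from Bose enhancement. Near the molecular pole, $\cG$ acts as $-2\partial_uu^2\partial_u$, so $\ln u$ diffuses on an interval whose length grows as $\ln N$.

\section{Response Function}\label{response}
Sec.~\ref{dyn} gives the dynamic mobility and the coherence spectra, while Sec.~\ref{stat} discusses the static limit.

\subsection{Dynamic mobility}\label{dyn}
As in Ref.~\cite{source}, the mobility is the one-sided transform of the velocity autocorrelation. Equivalently, it is $p^2/2$ times the Laplace transform of the mean-square displacement $2[\sigma^2-C_{zz}(t)]$. This form also covers the white part of the velocity present when $\gamma_x>0$. With $p=-i\omega$,
\begin{equation}\label{mu}
\mu(\omega)=p\sigma^2-p^2\hat C_{zz}(p),\qquad \mathrm{Re}\,\mu=\tfrac12\omega^2S_{zz}.
\end{equation}
Inserting $\hat C_0$ gives $\mu$ with the relative error of Result 1. As $N\to\infty$, this approximation becomes
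\begin{equation}
\mu(\omega)\simeq\frac p3-\frac{p^2}{\kappa(p)}\,\Phi\Big(\frac p{\kappa(p)}\Big).
\end{equation}
For $|\omega|\gg|\kappa|$ it reduces to $2\kappa(p)/3$. When $|\Delta|\gg\gamma_z$, the side peaks at $\omega=\pm\Delta$ thus have finite height and full width $\gamma_z$, to leading order.

The coherence spectra follow from two exact identities:
\begin{equation}
\hat C_{yy}=\frac{\mu}{8g^2}\quad(\gamma_x=0),\qquad
\hat C_{xx}=\frac{\sigma^2}{2(p+\bg)}-\frac{\Delta^2\hat C_{yy}}{(p+\bg)^2}\quad(\Lambda=0).
\end{equation}
The first comes from $\cL z=-\cL^\dagger z=2\sqrt2gL_y$. The second comes from $(\cL+\bg)L_x=-(\cL^\dagger+\bg)L_x=\Delta L_y$ and $\|L_x\|^2=\sigma^2/2$.

\subsection{Static mobility and effective temperature}\label{stat}
Equation~(\ref{mu}) gives $\mu(0)=0$ whenever $S_{zz}(0)$ is finite. The Einstein ratio of noise strength to static mobility, used in Ref.~\cite{source}, therefore defines no finite temperature for the stationary imbalance. This is consistent with the stationary state being maximally mixed.

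In Sec.~\ref{width}, we remove the assumption of a small parameter.

\section{Linewidth Across the Feshbach Resonance}\label{width}
Sec.~\ref{law} treats arbitrary noise strengths. Secs.~\ref{shift} and \ref{all} treat arbitrary interactions.

We measure the zero-frequency line by the inverse correlation time $\Gamma_z=2\sigma^2/S_{zz}(0)$, which is the half width for a Lorentzian. It should be distinguished from the width of the side peaks. We compare it with
\begin{equation}\label{Gstar}
\Gamma_*=\frac{\gamma_zX+\gamma_xZ}{X+Z},\qquad X=g^2+\gamma_x^2,\qquad Z=\Delta^2+\Lambda^2+\gamma_z^2 .
\end{equation}

\subsection{Linewidth for Arbitrary Noise Strengths}\label{law}
\textbf{Result 3.} \emph{Let $\Lambda=0$. For all $N$, $g$, $\Delta$, $\gamma_x$ and $\gamma_z$ with $\Gamma_*>0$,}
\begin{equation}
\Gamma_z\asymp\Gamma_* .
\end{equation}
\emph{If $\gamma_z=\Delta=0$, then $S_{zz}$ contains a term $\propto\delta(\omega)$ of weight $\gtrsim1$.}

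The proof is in Appendix~\ref{proof3}. The two noises act in opposite ways:
\begin{equation}
\Gamma_z\asymp\frac{\gamma_zg^2}{g^2+\gamma_z^2+\Delta^2}\quad(\gamma_x=0),\qquad
\Gamma_z\asymp\frac{\gamma_x\Delta^2}{g^2+\gamma_x^2+\Delta^2}\quad(\gamma_z=0).
\end{equation}
Approaching the resonance broadens the line under detuning noise, and collapses it under coupling noise.

The linearized equations give instead $\Gamma_z=4\gamma_x+8g^2\bg/[\Delta^2+\bg(\bg+4\gamma_x)]$. For pure coupling noise this is $4\gamma_x$ at every $\Delta\ne0$. For weak detuning noise at resonance it is $16g^2/\gamma_z$, whereas the true width is of order $\gamma_z$. In both cases the ratio to the true width is unbounded.

The linearized equations do have a slow mode near resonance \cite{m2}. That mode is $L_x$, which decouples from $z$ at $\Delta=0$. In the full theory $z$ overlaps with $L_x^2$, and so it inherits the slow decay.

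\subsection{Interaction-Induced Shift of the Resonance}\label{shift}
\textbf{Result 4.} \emph{Let $\gamma_x=0<\gamma_z$. For all $N$, $g$, $\Delta$ and $\Lambda$,}
\begin{equation}\label{R4}
\tau_0-\frac{2(\Delta-\Lambda/2)^2}{\gamma_z^3}\le\frac1{\Gamma_z}\le\tau_0+\frac1{2\gamma_z},
\end{equation}
\emph{where}
\begin{equation}\label{tau0}
\tau_0=\sum_{j=1}^M\pi_j\frac{\bg^2+\Delta_j^2}{g^2\gamma_z},\qquad
\pi_j=\frac{3j(M+1-j)}{(M+1)(M+2)(2j-1)} .
\end{equation}

The proof is in Appendix~\ref{proof3}. As $N\to\infty$, the weights $\pi_j$ tend to $\frac32(1-u)\,du$, so that
\begin{equation}
\tau_0\to\frac{3}{4g^2\gamma_z}\Big[\frac{\gamma_z^2}4+\Big(\Delta-\frac\Lambda6\Big)^2+\frac{\Lambda^2}{18}\Big].
\end{equation}
Since $(\Delta-\Lambda/2)^2\le3[(\Delta-\Lambda/6)^2+\Lambda^2/18]$, this expression gives $1/\Gamma_z$ with a relative error of at most $8g^2/\gamma_z^2$, however strong the interactions are.

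As $g/\gamma_z\to0$, the line is therefore broadest at $\Delta=\Lambda/6$, that is, at
\begin{equation}
\epsilon_b=\tfrac13(2U_1-U_2+U_3).
\end{equation}
The linearized resonance lies on the opposite side, at $\Delta=-\Lambda/6$. For the values $(U_1,U_2,U_3)=(1,2,-1.5)$ of Ref.~\cite{source}, we obtain $\epsilon_b=-1/2$ in place of the linearized $+3/2$.

\subsection{Relaxation of All Observables}\label{all}
\textbf{Result 5.} \emph{Let $\gamma_z>0$ and $\gamma_x\le\gamma_z$, with $N$, $g$, $\Delta$ and $\Lambda$ arbitrary. Let $\Gamma_{\rm all}$ be the largest rate such that $\|e^{t\cL}F\|\le\sqrt3\,e^{-\Gamma_{\rm all}t}\|F\|$ for all traceless $F$ and all $t\ge0$. Then $\Gamma_{\rm all}\asymp\Gamma_*$.}

The proof is in Appendix~\ref{proof5}. It follows that the Liouvillian gap stays open as $N\to\infty$, and that $S_{ii}(\omega)\lesssim1/\Gamma_*$ for all three components and all frequencies. The hypothesis covers the tabulated parameters of Ref.~\cite{source}, for which the exact spectra thus have no divergence.

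\section{Summary}\label{summary}
We have obtained the fluctuation spectrum and mobility of the noisy atom-molecule condensate from its full quantum dynamics. For strong dephasing or large detuning, the large-$N$ line is given by Eq.~(\ref{Phi}). Outside these regimes, the single scale (\ref{Gstar}) governs the linewidth when $\Lambda=0$, and it governs the relaxation of the whole system when $\gamma_x\le\gamma_z$.

Near resonance with weak noise we determine these rates only within constant factors, which we have not optimized, and we do not obtain the full line shape. The near-resonant case with both $\Lambda\ne0$ and $\gamma_x>\gamma_z$ remains open.

Experimentally, $C_{zz}$ can be obtained without two-time measurements. An ensemble prepared in the state $(1+bz)/(M+1)$, with $|b|\le1$, has mean imbalance exactly $bC_{zz}(t)$. Population measurements of the kind used in Ref.~\cite{donley}, combined with applied magnetic-field noise, could therefore test the line shape and the shift, provided that losses and other modes are negligible over a time $1/\Gamma_z$.

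\appendix
\section{Algebraic Estimates}\label{algebra}
\emph{Notation.} Harmonic $\ell$ is the span of the operators $|j+\ell\rangle\langle j|$, and $P_\ell$ projects onto harmonics $\pm\ell$. Put
\[
\cN=[\hat j,\cdot],\qquad\cV=i[V,\cdot],\qquad\cA_\pm=i[K_\pm,\cdot],\qquad\cA=\cA_++\cA_- .
\]
The map $\cN$ multiplies harmonic $\ell$ by $\ell$. The maps $\cA_\pm$ shift $\ell$ by $\pm1$, and $\cA_+^\dagger=-\cA_-$. Up to a constant, $V=M(\Delta u+\Lambda v)$ with $v=\frac12(u-\frac12)^2$. Hence $\cV=i\Delta\cN+\Lambda\cW$, where $\cW=iM[v,\cdot]$. We also put $k_\pm=K_\pm/M$ and $k=K/M$, whose operator norms are $\lesssim1$.

We have $\cL=\cB-\cD$, where $\cB=\cV+g\cA$ is anti-Hermitian and $\cD$ is Hermitian, with
\begin{equation}
\cE(F)\equiv\ip F{\cD F}=\frac{\gamma_z}2\|\cN F\|^2+\frac{\gamma_x}2\|\cA F\|^2 .
\end{equation}
For diagonal $f$,
\begin{equation}\label{Af}
\cA_+f=-i\sum_j\sqrt{w_j}\,(f_j-f_{j-1})|j\rangle\langle j-1|,\qquad \cG f=-\cA_\mp\cA_\pm f .
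\end{equation}
The sum $\sum_jw_j=M(M+1)(M+2)/6$ gives $\ip z{\cG z}=2\sigma^2$.

\emph{Gap of $\cG$.} Let $\cG f=\lambda f$, with $f$ real and not constant. Then $J_j=w_j(f_j-f_{j-1})$ satisfies $w_j(2J_j-J_{j+1}-J_{j-1})=\lambda J_j$ and $J_0=J_{M+1}=0$. The sequence $\varphi_j=(M+1-j)\Gamma(j+\frac12)/\Gamma(j)$ has the same boundary values, and direct substitution gives
\[
w_j(2\varphi_j-\varphi_{j+1}-\varphi_{j-1})=\Big(\frac12+\frac{3j}{2M}\Big)\varphi_j .
\]
Scale $J$ so that $|J|\le\varphi$, with $J_j=\varphi_j$ at some $1\le j\le M$. Comparing the two equations at that $j$ gives $\lambda>1/2$.

\emph{Higher harmonics.} Let $W=[K_-,K_+]$, so that $W_j=w_{j+1}-w_j$. The Jacobi identity gives $[\cA_+,\cA_-]=[W,\cdot]$. Therefore
\begin{equation}\label{boch}
\|\cA_+h\|^2=\|\cA_-h\|^2+\ip h{[W,h]},\qquad W_j-W_{j-1}=4-\frac{6(2j-1)}M\in[-8,4].
\end{equation}
Take $h=\cA_+f$ with $f$ diagonal and use the gap. Together with the adjoint statement, this yields
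\begin{equation}\label{ell}
\|\cA_\pm^2f\|^2\le\|\cG f\|^2+4\ip f{\cG f}\le9\|\cG f\|^2 .
\end{equation}

\emph{The solution $f^0=\cG^{-1}z$.} Summing Eq.~(\ref{G}) gives $f^0_j-f^0_{j-1}=-1/(2j-1)$. Bond $j$ then contributes $\sigma^2\pi_j$ to $\|\cA_+f^0\|^2$. Since $j/(2j-1)\le2/3$ for $j\ge2$, we have $\sum_j\pi_j\le M/(M+1)$. For $q=\cA_+^2f^0$, Eq.~(\ref{boch}) gives
\begin{equation}\label{q}
\|q\|^2=\sigma^2\Big(4\sum_j\pi_j-2\Big)\le2\sigma^2 .
\end{equation}
Furthermore, $\cA_-q=-\cA_+z-[W,\cA_+f^0]$ and $\|\cA_+q\|^2\le\|\cA_-q\|^2+8\|q\|^2$. Hence $\|\cA q\|\lesssim1$.

\emph{Resolvent.} Suppose $\cL F=i\omega F$, which forces $\cE(F)=0$. If $\gamma_z>0$, then $F$ is diagonal, and so $\cA F=0$. If $\gamma_z=\Lambda=0$ and $\gamma_x\Delta\ne0$, then $\cA F=0$ and $F$ lies in a single harmonic. In both cases $F$ commutes with $K_\pm$ and is a multiple of the identity. Thus $p-\cL$ is invertible on traceless operators for $\mathrm{Re}\,p\ge0$.

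Define the dual norm $\|R\|_-=\sup\{|\ip RF|:\cE(F)\le1\}$. Then
\begin{equation}\label{dual}
\|\cA h\|_-^2\le\frac2{\gamma_x}\|h\|^2,\qquad\|\cN h\|_-^2\le\frac2{\gamma_z}\|h\|^2 .
\end{equation}
For $F=(p-\cL)^{-1}R$ we have $\cE(F)\le\mathrm{Re}\ip FR\le\|R\|_-\cE(F)^{1/2}$. It follows that
\begin{equation}\label{res}
|\ip{R'}{(p-\cL)^{-1}R}|\le\|R'\|_-\|R\|_- .
\end{equation}

\section{Evaluation of the Line-Shape Function}\label{closed}
We have $w_j/M^2=u(2u-1/M)(1+1/M-u)$. For a polynomial $\phi(u)$, the image $\cG\phi$ is therefore a polynomial in $u$ and $1/M$. At $1/M=0$ it equals $\cG_\infty\phi=-[2u^2(1-u)\phi']'$. Each moment of $\varrho_N$ is consequently bounded uniformly in $N$, and for every polynomial $Q$,
\[
\int Q\,d\varrho_N\to I[Q]=\int_0^1z\,Q(\cG_\infty)z\,du .
\]
Choose the basis $Q_n(\lambda)=\prod_{l=1}^n[\lambda/2+l(l+1)]$, $n\ge0$. Since $[\cG_\infty/2+l(l+1)]u^l=l(l+2)u^{l+1}$,
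\begin{equation}\label{mom}
I[Q_n]=-n!\,(n+2)!\int_0^1(1-2u)u^{n+1}du=\frac{[(n+1)!]^2}{n+3}.
\end{equation}
The de Branges--Wilson integral \cite{wilson} states that, for $a_i>0$,
\[
\frac1{2\pi}\int_0^\infty\bigg|\frac{\prod_{i=1}^4\Gamma(a_i+i\nu)}{\Gamma(2i\nu)}\bigg|^2d\nu=\frac{\prod_{i<l}\Gamma(a_i+a_l)}{\Gamma(a_1+a_2+a_3+a_4)} .
\]
For $(a_i)=(\frac32,\frac32,\frac12,\frac12)$, the measure on the left is Eq.~(\ref{rho}). Raising $a_1$ by $n$ multiplies it by $Q_n(\frac12+2\nu^2)$, and the right side becomes Eq.~(\ref{mom}). Thus $\varrho$ has the limiting moments.

Because $\int e^{\sqrt\lambda}d\varrho<\infty$, the symmetric measure in the variable $\pm\sqrt\lambda$ has an exponential moment and is determined by its moments. Hence $\varrho_N\to\varrho$ weakly. For the same reason, polynomials are dense in $L^2(|s+\lambda|^2d\varrho)$.

Now write $d\varrho=(\nu^2+\frac14)^2d\varrho_0$, with $d\varrho_0=-\pi\nu\,d(\mathrm{sech}^2\pi\nu)$. For $\mathrm{Re}\,\xi>0$,
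\[
\pi\int_0^\infty\frac{\xi\,\mathrm{sech}^2\pi\nu}{\nu^2+\xi^2}\,d\nu=\int_0^\infty\frac{te^{-\xi t}\,dt}{2\sinh(t/2)}=\psi'(\tfrac12+\xi).
\]
Integration by parts, together with the $\xi$ derivative of this identity, gives
\[
\int d\varrho_0=1,\qquad\int\nu^2d\varrho_0=\frac14,\qquad\int\frac{d\varrho_0}{\nu^2+\xi^2}=-\psi''(\tfrac12+\xi).
\]
Set $\xi^2=\frac14+\frac s2$. Then $s+\lambda=2(\nu^2+\xi^2)$ and $\nu^2+\frac14=\nu^2+\xi^2-\frac s2$. Expanding the square gives Eq.~(\ref{Phi}).

\section{Proof of Result 1}\label{proof1}
Let $p=-i\omega$ and $r_\pm=1/(p+\bg\mp i\Delta)$, so that $\kappa=\gamma_x+g^2(r_++r_-)$. Define
\[
f=(p+\kappa\cG)^{-1}z,\qquad h=g(r_+\cA_++r_-\cA_-)f .
\]
By Eq.~(\ref{Af}), $(p-\cL)(f+h)=z-R$, where
\[
R=P_2\Big(g\cA h+\frac{\gamma_x}2\cA^2f\Big)+\frac{\gamma_x}2\cA^2h+\Lambda\cW h .
\]
Let $f',h',R'$ be the corresponding objects for $\bar p-\cL^\dagger$, obtained by reversing the signs of $\omega,g,\Delta,\Lambda$. They obey the same bounds as $f,h,R$ below. Orthogonality of the harmonics gives the exact identity
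\begin{equation}\label{err}
\hat C_{zz}-\hat C_0=-\frac{\gamma_x}2\ip{\cA h'}{\cA h}+\Lambda\ip{h'}{\cW h}+\ip{R'}{(p-\cL)^{-1}R}.
\end{equation}
Since $\mathrm{Re}\,r_\pm=\bg|r_\pm|^2$, we also have
\begin{equation}\label{E}
E\equiv\mathrm{Re}\,\hat C_0=\gamma_x\ip f{\cG f}+\bg\|h\|^2 .
\end{equation}

We next show that $\|\cG f\|^2\lesssim\ip f{\cG f}$. Equation~(\ref{kappa}) implies $|\mathrm{Im}\,\kappa|\le(|\omega|/\bg)\,\mathrm{Re}\,\kappa$, and $\varepsilon_1\le1/8$ implies $|\kappa|\le\bg$. For $\lambda\ge1/2$, put $d(\lambda)=|p+\kappa\lambda|$. Then $\lambda\,\mathrm{Re}\,\kappa\le d$ and $|\omega|\le d+|\kappa|\lambda$, so
\[
|\kappa|\le\mathrm{Re}\,\kappa\,\Big(1+\frac{d+|\kappa|\lambda}{\bg}\Big)\le4d(\lambda).
\]
Thus $d(\lambda)/d(2)$ and its inverse are both at most $1+4|\lambda-2|$, and
\[
\frac{\|\cG f\|^2}{\ip f{\cG f}}\le\frac{\int\lambda^2(1+4|\lambda-2|)^2d\varrho_N}{\int\lambda(1+4|\lambda-2|)^{-2}d\varrho_N}\lesssim1 .
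\]
The numerator is bounded by Appendix~\ref{closed}. The denominator is bounded below because $\varrho_N/\sigma^2$ has mean $2$, and so has at least half its mass in $[\frac12,4]$.

Equations~(\ref{ell}) and (\ref{E}) now give $\|\cA h\|^2\lesssim\|h\|^2\lesssim E/\gamma_z$ and $\gamma_x\|P_2\cA^2f\|^2\lesssim E$. Also, $\|\cW h\|\le\|h\|/2$. The first two terms in Eq.~(\ref{err}) are therefore $\lesssim\varepsilon_1E$. By Eq.~(\ref{dual}),
\[
\|R\|_-^2\lesssim\Big(\frac{g^2}{\gamma_z^2}+\frac{\gamma_x}{\gamma_z}+\frac{\Lambda^2}{\gamma_z^2}\Big)E\le\varepsilon_1E .
\]
Equation~(\ref{res}) bounds the last term, which proves Eq.~(\ref{R1}).

\section{Proof of Result 2}\label{proof2}
Write $\varepsilon=\varepsilon_2$. In this Appendix, $O(\eta)$ denotes a finite sum of terms $\phi(u)k_\pm^\ell$ in which $\phi$ and each of its derivatives are bounded by a constant times $\eta$ near $[0,1]$. The constants are uniform along the sequence. Such a sum has operator norm of order $\eta$.

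We have $k_\pm\phi(u)=\phi(u\mp1/M)k_\pm$, and both $k_\pm k_\mp$ and $M[k_+,k_-]$ are polynomials in $u$ and $1/M$. These orders therefore multiply under products, and they are preserved by $\cA$, $\cN$ and $\cW$. Let $\cL_1=\cV-\bg\cN^2$. For small $\varepsilon$, the inverse $\cL_1^{-1}$ maps $O(\eta)$ to $O(\eta/\zeta)$ on harmonics $\pm1$ and $\pm2$.

\emph{Dressed population.} Define
\[
u_0=\zeta^{-2}\big[\Delta(\Delta u+\Lambda v+gk)+\bg^2u+\bg g\cA u\big]=u+O(\varepsilon).
\]
The inner bracket commutes with $H$, and $i\cN\cA u=k$. Hence
\[
\cL u_0=\frac{\kappa_0}2\cA^2u+\frac{\bg g\Lambda}{\zeta^2}\cW\cA u+O(\gamma_x\varepsilon).
\]
Set $\tilde u=u_0-\bg g\Lambda\zeta^{-2}\cL_1^{-1}\cW\cA u$. The added term is $O(\bg g\varepsilon/\zeta^2)$, and $\kappa_0=\gamma_x+2\bg g^2/\zeta^2$. For some constant phase $\vartheta$, we therefore have
\[
\cL\tilde u=\frac{\kappa_0}2\cA^2u+O(\kappa_0\varepsilon),\quad
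i\cN\tilde u=\frac g\zeta\big[e^{i\vartheta}k_++e^{-i\vartheta}k_-+O(\varepsilon)\big],\quad
\cA\tilde u=-ik_++ik_-+O(\varepsilon).
\]

\emph{Polynomials.} For a polynomial $\phi$, expand $\cL\phi(\tilde u)$ with the product rule
\[
\cL(FG)=(\cL F)G+F\cL G+\gamma_z(i\cN F)(i\cN G)+\gamma_x(\cA F)(\cA G).
\]
Consider a product of powers of $u$ with two factors $e^{i\vartheta}k_++e^{-i\vartheta}k_-$. Its diagonal part does not depend on $\vartheta$, and the rest lies in harmonics $\pm2$. Comparison with the same expansion of $\frac12\cA^2\phi(u)$ gives
\[
\cL\phi(\tilde u)=-\kappa_0\cG\phi(u)+Y+O(\kappa_0\varepsilon),\qquad Y=P_2Y=O(\kappa_0).
\]
Since $\kappa_0/\zeta\le\varepsilon+2\varepsilon^2$, the operator $F=\phi(\tilde u)-\cL_1^{-1}Y$ satisfies
\begin{equation}\label{graph}
F=\phi(u)+O(\varepsilon),\qquad\kappa_0^{-1}\cL F=-\cG\phi(u)+O(\varepsilon).
\end{equation}

\emph{The limit.} Fix $s$ with $\mathrm{Re}\,s>0$, and fix $\delta>0$. By Appendix~\ref{closed}, there is a polynomial $Q$ with $\int|(s+\lambda)Q-1|^2d\varrho<\delta^2$. Apply Eq.~(\ref{graph}) to $\phi(u)=Q(\cG)z$, which has fixed degree and bounded coefficients. Convergence of the moments gives $\|(s-\cL/\kappa_0)F-z\|\le\delta+o(1)$.

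The resolvent of $\cL/\kappa_0$ has norm at most $1/\mathrm{Re}\,s$, and $\ip zF\to\int Q\,d\varrho$. Thus
\[
\limsup|\kappa_0\hat C_{zz}(\kappa_0s)-\Phi(s)|\le2\delta/\mathrm{Re}\,s .
\]
Letting $\delta\to0$ proves the first limit in Eq.~(\ref{R2}). These functions are the Cauchy transforms of the rescaled spectra, which are positive measures whose masses converge. The spectra therefore converge weakly, and their Fourier transforms converge pointwise.

\section{Proofs of Results 3 and 4}\label{proof3}
\emph{Variational bounds.} Let $T=\ip z{(-\cL)^{-1}z}=\sigma^2/\Gamma_z$. For every Hermitian $h$,
\begin{equation}\label{var}
\frac{\ip zh^2}{\cE(h)+\|\cB h\|_-^2}\le T\le\cE(h)+\|z-\cB h\|_-^2 .
\end{equation}
Bounds of this type are standard \cite{variational}, and we include the short proof. Let $F_\pm=\frac12[(-\cL)^{-1}\pm(-\cL^\dagger)^{-1}]z$. Then $\cD F_+-\cB F_-=z$ and $\cD F_-=\cB F_+$, so $T=\ip z{F_+}=\cE(F_+)+\cE(F_-)$. Now apply the Cauchy--Schwarz inequality to
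\[
\ip zh=\ip{F_+}{\cD h}+\ip{F_-}{\cB h},\qquad T=\ip{z-\cB h}{F_+}-\ip h{\cD F_-}.
\]
The same proof works for any traceless Hermitian operator in place of $z$.

We shall use the decomposition
\begin{equation}\label{dec}
z=\cA h_1+i\cN h_2,\qquad h_1=-\tfrac12\cA f^0,\qquad h_2=\frac{q-q^\dagger}{4i}.
\end{equation}
By Appendix~\ref{algebra}, $\|h_i\|$, $\|\cN h_i\|$ and $\|\cA h_i\|$ are all $\lesssim1$. Put $D=\gamma_zX+\gamma_xZ$.

\emph{Result 3, upper bound on $T$.} For $\Lambda=0$, we have $z-\cB h=\cA(h_1-gh)+i\cN(h_2-\Delta h)$. Take $h=\alpha h_1+\beta h_2$ with $\alpha=g\gamma_z/D$ and $\beta=\Delta\gamma_x/D$. Equations~(\ref{var}) and (\ref{dual}) give
\begin{align*}
T&\lesssim\frac{(1-g\alpha)^2+g^2\beta^2}{\gamma_x}+\frac{\Delta^2\alpha^2+(1-\Delta\beta)^2}{\gamma_z}+(\gamma_x+\gamma_z)(\alpha^2+\beta^2)\\
&=\frac{g^2+\Delta^2+(\gamma_x+\gamma_z)^2}{D}\le\frac2{\Gamma_*}.
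\end{align*}
If one noise strength is zero, the corresponding numerator vanishes and that term is absent.

\emph{Result 3, lower bound on $T$.} Direct summation gives
\begin{equation}\label{overlap}
\ip z{k^2}=\frac{\sum_jw_j(z_j+z_{j-1})}{M^2(M+1)}=-\sigma^2\frac{(M-1)(M+3)}{5M^2}\le-\frac{\sigma^2}5 .
\end{equation}
Let $h_0=gk-\Delta z/2$, which commutes with $H$. We use four test operators in Eq.~(\ref{var}).
\begin{enumerate}
\item For $h=h_0$, we have $\cB h=0$, $\cE(h)\lesssim D$ and $\ip zh=-\Delta\sigma^2/2$. Hence $T\gtrsim\Delta^2/D$.
\item For $h=h_0^2$, we have $\cB h=0$ and $\ip zh=g^2\ip z{k^2}$. The Leibniz rule gives $\cE(h)\lesssim(g^2+\Delta^2)D$. Hence $T\gtrsim g^4/[(g^2+\Delta^2)D]$.
\item For $h=z$, we have $\cE(h)\lesssim\gamma_x$ and $\|\cB h\|_-^2\lesssim g^2/\gamma_z$. Hence $T\gtrsim\gamma_z^2/D$. This step holds for any $\Lambda$.
\item For $h=k^2$, we have $\cE(h)\lesssim\gamma_z$ and $\cB h=\frac\Delta2\cA(kz+zk)$, so $\|\cB h\|_-^2\lesssim\Delta^2/\gamma_x$. Hence $T\gtrsim\gamma_x^2/D$.
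\end{enumerate}
Together these give $T\gtrsim(X+Z)/D=1/\Gamma_*$.

If $\gamma_z=\Delta=0$, both $\cL$ and $\cL^\dagger$ annihilate $k^2$. The time average of $C_{zz}$ is then at least $\ip z{k^2}^2/\|k^2\|^2\gtrsim1$, which is Mazur's bound \cite{mazur}. This gives the $\delta$ peak.

\emph{Result 4.} For $\gamma_x=0$, harmonic $\ell\neq0$ contributes to $\|\cdot\|_-^2$ with weight $2/(\gamma_z\ell^2)$. Take $h=h_1/g$, so that $z-\cB h=\frac12(q+q^\dagger)-\cV h_1/g$. Equation~(\ref{var}) gives $T\le\sigma^2\tau_0+\|q\|^2/(4\gamma_z)$.

For the lower bound, take $h=F+\cV\cA f^0/(g\gamma_z)$, where $F$ is diagonal and
\[
F_j-F_{j-1}=\frac{\bg^2+\Delta_j^2}{g^2\gamma_z}\,(f^0_j-f^0_{j-1}).
\]
Then $\ip zh=\sigma^2\tau_0$. With $\Delta_*=\Delta-\Lambda/2$, we have $\Delta_j(f^0_j-f^0_{j-1})=\Delta_*(f^0_j-f^0_{j-1})-\Lambda/2M$. The constant contributes multiples of $K_\pm$ to $\cV\cA f^0$, and $\cA_\pm K_\pm=0$. The two diagonal contributions to $\cA\cV\cA f^0$ cancel. Therefore
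\[
\cB h=\frac{\gamma_z}{4g}\cA f^0+\frac{i\Delta_*}{\gamma_z}(q-q^\dagger),\qquad
\cE(h)+\|\cB h\|_-^2=\sigma^2\tau_0+\frac{\Delta_*^2\|q\|^2}{\gamma_z^3}.
\]
Equation~(\ref{var}) and the inequality $x^2/(x+y)\ge x-y$ give $T\ge\sigma^2\tau_0-\Delta_*^2\|q\|^2/\gamma_z^3$. Inserting Eq.~(\ref{q}) in both bounds proves Eq.~(\ref{R4}).

\section{Proof of Result 5}\label{proof5}
We use a modified norm of the type introduced in Ref.~\cite{dms}. It suffices to treat traceless Hermitian $F$. Put $f=P_0F$, $F_\perp=F-f$, $\Omega^2=X+Z$ and $e^2=\cE(F)/\gamma_z$. Then $\|F_\perp\|\lesssim e$. Because $\gamma_x\le\gamma_z$, we also have $\gamma_x\|\cA F\|\lesssim\gamma_ze$.

Define $\cT=-\frac12\cA\cG^{-1}$ on traceless diagonal operators. The gap of $\cG$ and Eq.~(\ref{ell}) give
\[
\|\cT f\|\le\|f\|,\qquad\cA\cT f=f+R,\qquad R=P_2R,\qquad\|R\|\le3\|f\| .
\]
Pairing the middle identity with $F$ gives $\|f\|\le\|\cA F\|+3\|F_\perp\|$, and hence
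\begin{equation}\label{coer}
\gamma_x\|F\|^2\lesssim\cE(F).
\end{equation}

The map $\Pi=\cT P_0\cA$ is the orthogonal projection onto the range of $\cA P_0$, which lies in harmonics $\pm1$. Let $\dot F=\cL F$ and $\Theta=\ip{\cT f}F$, so that $|\Theta|\le\frac12\|F\|^2$. Differentiation gives
\[
\dot\Theta=\Big\langle\Pi\Big(gF+\frac{\gamma_x}2\cA F\Big),F\Big\rangle-g\ip{f+R}F-\ip{(\cV+\bg)\cT f}F-\frac{\gamma_x}2\ip{f+R}{\cA F}.
\]
With numerical constants $c'$ and $c''\ge1$, it follows that
\[
\dot\Theta\le-g\|f\|^2+c'\Omega\,(e\|f\|+e^2)\le-\frac g2\|f\|^2+c''\frac{\Omega^2}ge^2 .
\]
Choose $\eta=g\gamma_z/(2c''\Omega^2)\le\frac12$ and set $\Psi=\frac12\|F\|^2+\eta\Theta$. Then $\frac14\|F\|^2\le\Psi\le\frac34\|F\|^2$. Using Eq.~(\ref{coer}) and $\gamma_z\|F_\perp\|^2\le2\cE(F)$, we find
\[
-\dot\Psi\ge\frac12\cE(F)+\frac{\eta g}2\|f\|^2\gtrsim\Big(\gamma_x+\frac{g^2\gamma_z}{\Omega^2}\Big)\|F\|^2\gtrsim\Gamma_*\Psi .
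\]
This proves $\Gamma_{\rm all}\gtrsim\Gamma_*$.

Conversely, $\ip G{(-\cL)^{-1}G}\le\sqrt3\,\|G\|^2/\Gamma_{\rm all}$ for every traceless Hermitian $G$. Let $G$ be the traceless part of $\Delta u+\Lambda v+gk$. The traceless parts of $u$, $v$ and $k$ are orthogonal and have norms $\asymp1$, so $\|G\|^2\asymp g^2+\Delta^2+\Lambda^2$. Also, $\cB G=0$ and $\cE(G)\lesssim D$. The lower bound in Eq.~(\ref{var}), with $G$ in place of both $z$ and $h$, gives $1/\Gamma_{\rm all}\gtrsim(g^2+\Delta^2+\Lambda^2)/D$. Test operator 3 of Appendix~\ref{proof3} gives $1/\Gamma_{\rm all}\gtrsim\gamma_z^2/D$. Since $\gamma_x\le\gamma_z$, these combine to $\Gamma_{\rm all}\lesssim\Gamma_*$.

\begin{thebibliography}{99}
\bibitem{chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{donley} E. A. Donley, N. R. Claussen, S. T. Thompson, and C. E. Wieman, Nature \textbf{417}, 529 (2002).
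\bibitem{vardi} A. Vardi, V. A. Yurovsky, and J. R. Anglin, Phys. Rev. A \textbf{64}, 063611 (2001).
\bibitem{khripkov} C. Khripkov and A. Vardi, \emph{Quantum Zeno control of coherent dissociation}, arXiv:1110.1952.
\bibitem{shen} H. Z. Shen, X.-M. Xiu, and X. X. Yi, \emph{Atom-molecule conversion system subject to phase noises}, arXiv:1308.1149.
\bibitem{md1} A. Mukherjee and R. Dasgupta, arXiv:2507.18265; arXiv:2512.00285.
\bibitem{m2} A. Mukherjee, \emph{Coherence Resonance Phenomena in an Atom-Dimer Two Mode BECs}, arXiv:2608.27947.
\bibitem{source} A. Mukherjee and R. Dasgupta, \emph{Fluctuation Spectra and Response Function of Coupled Atomic and Molecular BECs}, arXiv:2608.11642.
\bibitem{haken} H. Haken and G. Strobl, Z. Phys. \textbf{262}, 135 (1973); X. D. Trinh, I. Septembre, and H.-C. Nguyen, arXiv:2602.04633.
\bibitem{chen} M.-F. Chen, \emph{Eigenvalues, Inequalities, and Ergodic Theory} (Springer, 2005).
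\bibitem{variational} C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. \textbf{244}, 455 (2004); L.-J. Huang, Y.-H. Mao, and T. Wang, arXiv:2106.00324.
\bibitem{dms} J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Amer. Math. Soc. \textbf{367}, 3807 (2015).
\bibitem{qhypo} D. Fang, J. Lu, and Y. Tong, Phys. Rev. Lett. \textbf{134}, 140405 (2025); B. Li and J. Lu, arXiv:2406.09115.
\bibitem{gorini} V. Gorini and A. Kossakowski, J. Math. Phys. \textbf{17}, 1298 (1976).
\bibitem{gogolin} A. A. Gogolin, Sov. Phys. JETP \textbf{44}, 1003 (1976); see also C. Hainaut \emph{et al.}, arXiv:2203.08495.
\bibitem{wilson} J. A. Wilson, SIAM J. Math. Anal. \textbf{11}, 690 (1980); NIST Digital Library of Mathematical Functions, Sec. 5.13.
\bibitem{mazur} P. Mazur, Physica \textbf{43}, 533 (1969).
\end{thebibliography}
\end{document}
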